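\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\bf Quantum Gravity, Local Decoherence and Entangled Mesons:\\
an Exact Criterion for the $\omega$-Effect}

\vspace{1cm}
{\bf Abstract}
\vspace{0.5cm}
\end{center}

Intrinsic CPT violation may add a term of the wrong symmetry, with a complex coefficient $\omega$, to the entangled state of two neutral mesons. This $\omega$-effect has so far been separated from decoherence only within particular models. We compute the exact trace distance from the $\omega$-state to the set of \emph{all} states that local decoherence can make from the conventional pair. It equals $|\re\omega|/\sqrt2+O(|\omega|^2)$. A small real part is thus a signature against every such model, while an imaginary $\omega$ is imitated exactly. With KLOE-2 data, the underlying inequality limits an effect generated locally at production, without like-strangeness pairs, to $|\re\omega|<7\times10^{-7}$. This is about 300 times below the precision currently quoted for $\re\omega$. We also show that terms linear in $\omega$ cancel unless the meson directions are recorded, and we give a test for B-factories that needs only flavour tags.
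\end{titlepage}

\section{Introduction: Ways of Imitating Intrinsic CPT Violation}

In the absence of an accepted theory of Quantum Gravity, an experimental signature is valuable to the extent that its interpretation does not rest on a model. One candidate originates in Wheeler's space-time foam~\cite{wheeler}, which may act on matter as an environment. Wald~\cite{wald} showed that an evolution from pure to mixed states is incompatible with CPT invariance in its strong form. Bernab\'eu, Mavromatos and Papavassiliou~\cite{bmp} argued that this \emph{intrinsic} CPT violation may alter the Einstein-Podolsky-Rosen (EPR) state produced in meson factories, and called the alteration the $\omega$-effect. Mavromatos~\cite{source} presented it as ``smoking-gun'' evidence, on the grounds that it can be told apart from both the C-even background and decoherent evolution.

The subject has since advanced on several fronts. The best kaon measurement is that of KLOE-2~\cite{kloe}, with $\re\omega=(-2.3^{+1.9}_{-1.5}\pm0.6)\times10^{-4}$. For B mesons, the dilepton analysis of \cite{abn} was followed by a fit to flavour and CP tags~\cite{bbmn}. The stochastic D-particle model of the effect~\cite{bms} has recently been joined by one based on squeezed gravitons~\cite{ms}.

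The separation from decoherence, however, has remained a comparison of specific models. It was established in \cite{bmp,bmpw} for the three-parameter Markovian equation of \cite{ehns}, applied identically to the two mesons~\cite{hp}, and particular stochastic and thermal environments were examined in \cite{bms}. A real foam could have memory, could distinguish particles from antiparticles, and could act differently in different directions. Could one of these possibilities imitate the effect?

We answer this question exactly for all \emph{local decoherence}, meaning arbitrary completely positive maps on the individual mesons, with arbitrary classical correlations between the maps. The answer also yields a much stronger bound on a locally generated $\re\omega$. To apply it we have to determine which observables are linear in $\omega$, and there we depart from \cite{source,kloe,abn,bbmn}: those used so far are not.

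Several ingredients have precedents. Local operations without communication cannot turn a maximally entangled state exactly into a partially entangled pure one~\cite{hw}, and fidelities for such conversions are studied in \cite{gc}. What we add is a sharp inequality between measurable quantities, valid for mixed states, together with the exact trace distance. The antisymmetry of the linear terms under exchange of the mesons was noticed in \cite{bmp}, and an exchange asymmetry linear in $\omega$ was proposed in \cite{demise}. To our knowledge the consequence for the existing fits has not been drawn.

\section{Model-Independent Signatures of the $\omega$-effect in Kaon ($\Phi$-) Factories}

Write $\ket0=\ket{K^0}$ and $\ket1=\ket{\overline K{}^0}$. Let $X,Y,Z$ be the Pauli matrices in this basis, so that $Z$ is strangeness and $X$ is CP. In a two-kaon state the first label refers to the kaon moving along the unit vector $\vec n$ in the $\Phi$ rest frame, and the second to the kaon moving along $-\vec n$. The state proposed in \cite{bmp} is
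\begin{equation}
\ket\omega=\frac{\ket S+\omega\ket T}{\sqrt{1+|\omega|^2}},\qquad
\ket S=\frac{\ket{01}-\ket{10}}{\sqrt2},\qquad
\ket T=\frac{\ket{01}+\ket{10}}{\sqrt2}.
\label{state}
\end{equation}
For an arbitrary density matrix $\rho$ of the pair we define
\begin{gather*}
c=\bra T\rho\ket S,\qquad w=\bra T\rho\ket T,\qquad V=2\,|\bra{01}\rho\ket{10}|,\\
a=\langle Z\otimes1\rangle,\qquad b=\langle1\otimes Z\rangle,\qquad
q_P=\tfrac12\big(1+\langle P\otimes P\rangle\big)\quad(P=X,Y,Z).
\end{gather*}
Here $a$ and $b$ are the flavour asymmetries of the two kaons, $V$ is the visibility of their interference, and $q_P$ is the probability that they have equal values of $P$. From $\ket S\bra T+\ket T\bra S=\frac12(Z\otimes1-1\otimes Z)$ we have $\re c=(a-b)/4$. For the state (\ref{state}),
\begin{equation}
c=\frac{\omega}{1+|\omega|^2},\quad w=\frac{|\omega|^2}{1+|\omega|^2},\quad
a=-b=\frac{2\,\re\omega}{1+|\omega|^2},\quad V=\frac{|1-\omega^2|}{1+|\omega|^2}.
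\label{values}
\end{equation}
Thus $c$ plays the role of $\omega$ for a mixed state, much as in \cite{ms}. We call $\rho$ \emph{neutral} if it is supported on the span of $\ket{01}$ and $\ket{10}$, as (\ref{state}) is. A neutral state has $b=-a$, $q_Z=0$ and $q_X=q_Y=w$.

Let $\lambda$ be a classical variable with any distribution $\mu$, for instance the configuration of the foam. Given $\lambda$, let each kaon interact with its own environment. Leaving decays aside for the moment, the states that can result form the convex set
\begin{equation}
{\cal L}=\Big\{\int d\mu(\lambda)\,(\Lambda_\lambda\otimes\Lambda'_\lambda)\big(\ket S\bra S\big)\Big\},
\end{equation}
where $\Lambda_\lambda$ and $\Lambda'_\lambda$ are completely positive and trace preserving. We assume no Markov property, no weak coupling and no symmetry, and the two maps may differ. An incoherent C-even background is included, since $\ket T=(Z\otimes1)\ket S$.

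\begin{result}
(i) Every state in ${\cal L}$ obeys the sharp inequalities
\begin{equation}
V^2\le(1-|a|)(1-|b|),\qquad |\re c|\le\sqrt{q_X\,q_Y}.
\label{main}
\end{equation}
(ii) A neutral state belongs to ${\cal L}$ if and only if $|a|+V\le1$.\\
(iii) For every complex $\omega$,
\begin{equation}
\min_{\sigma\in{\cal L}}\ \frac12\,\big\|\,\ket\omega\bra\omega-\sigma\big\|_1
=\frac1{2\sqrt2}\left(\frac{2|\re\omega|+|1-\omega^2|}{1+|\omega|^2}-1\right).
\label{dist}
\end{equation}
This vanishes exactly when $\re\omega=0$ or $\omega=\pm1$. For small $\omega$ it equals $|\re\omega|/\sqrt2+O(|\omega|^2)$.
\end{result}

\noindent\emph{Proof.} (i) Take first a single pair of maps. Their Heisenberg duals $\Lambda^*$ and $\Lambda'^*$ are unital and completely positive. Such maps satisfy the Kadison-Schwarz inequality $\Lambda^*(L)^\dagger\Lambda^*(L)\le\Lambda^*(L^\dagger L)$ for every operator $L$~\cite{choi}. Choose $L=\alpha X+i\beta Y$ with $\alpha,\beta>0$, and put $s=\alpha^2+\beta^2$. Then
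\[
L^\dagger L=s-2\alpha\beta Z,\qquad LL^\dagger=s+2\alpha\beta Z .
\]
Let $N(A)^2=\frac12\tr A^\dagger A=\frac12\tr AA^\dagger$. Each kaon of $\ket S$ is maximally mixed, so $a=\frac12\tr\Lambda^*(Z)$. Apply the Kadison-Schwarz inequality to $L$ and to $L^\dagger$, take traces, and keep the stronger bound. Doing the same for $\Lambda'$, we get
\[
N\big(\Lambda^*(L)\big)^2\le s-2\alpha\beta|a|,\qquad
N\big(\Lambda'^*(L^\dagger)\big)^2\le s-2\alpha\beta|b| .
\]
The Cauchy-Schwarz inequality gives $|\bra SA\otimes B\ket S|\le N(A)N(B)$, and therefore
\begin{equation}
|\langle L\otimes L^\dagger\rangle|\le\sqrt{(s-2\alpha\beta|a|)(s-2\alpha\beta|b|)} .
\label{ks}
\end{equation}
The left side is convex in $\rho$. The right side is concave, being the geometric mean of two non-negative concave functions. Hence (\ref{ks}) survives the average over $\lambda$.

For $\alpha=\beta=1$ we have $L\otimes L^\dagger=4\ket{01}\bra{10}$, and (\ref{ks}) is the first inequality in (\ref{main}). For general $\alpha,\beta$ we have $-\re\langle L\otimes L^\dagger\rangle=s-2\alpha^2q_X-2\beta^2q_Y$. Replacing the geometric mean in (\ref{ks}) by the arithmetic mean gives
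\[
4|\re c|\le|a|+|b|\le2\,\frac\alpha\beta\,q_X+2\,\frac\beta\alpha\,q_Y .
\]
The infimum over $\alpha/\beta$ is the second inequality.

The first inequality is saturated, for any $a$ and $b$, by amplitude damping: take $\Lambda^*(Z)=a+(1-|a|)Z$, let $\Lambda^*$ multiply $X$ and $Y$ by $\sqrt{1-|a|}$, and choose $\Lambda'$ likewise with $b$. The second is saturated by $(1-p)\ket S\bra S+p\ket{01}\bra{01}$, which has $\re c=q_X=q_Y=p/2$.

(ii) Necessity follows from (i) with $b=-a$. For sufficiency, represent neutral states in a Bloch ball with poles $\ket{01}$ and $\ket{10}$. The height is $a$ and the distance from the axis is $V$. Every point of the equator has the form $(e^{i\vartheta Z}\otimes1)\ket S$, and the poles are reached by resetting each kaon to a fixed flavour. The convex hull of the equator and the poles is the double cone $|a|+V\le1$.

(iii) Let $a$ and $V$ be as in (\ref{values}). Since $a^2+V^2=1$, the number $d=|a|+V-1$ is non-negative, and it vanishes only when $aV=0$. Consider
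\begin{equation}
W=\pm\big(\ket{01}\bra{01}-\ket{10}\bra{10}\big)+e^{i\varphi}\ket{01}\bra{10}+e^{-i\varphi}\ket{10}\bra{01},
\label{W}
\end{equation}
whose operator norm is $\sqrt2$. In any state, the largest value of $\langle W\rangle$ over the sign and the phase is $\frac12|a-b|+V$. By (i) this is at most $1$ on ${\cal L}$. With the best choice for $\ket\omega$ it is $1+d$. Hence $d\le\sqrt2\,\|\ket\omega\bra\omega-\sigma\|_1$ for all $\sigma\in{\cal L}$.

Conversely, lower both $|a|$ and $V$ by $d/2$ at fixed azimuth. Both stay non-negative, and by (ii) the new state lies in ${\cal L}$. The Bloch vector has moved by $d/\sqrt2$, and the trace distance is half of this. $\Box$

\medskip
The two parts of $\omega$ therefore have different standing. The value $\omega=i\tan\vartheta$ is produced by the local phase $e^{i\vartheta Z}$. A real part can be produced locally only together with a loss of EPR correlation of \emph{first} order in $\re\omega$, whereas the loss in the state (\ref{state}) is of second order.

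The test does not require a measurement of $Y$. In the Bell basis one sees that $q_Y\le q_X+q_Z$ in every state, so (\ref{main}) implies
\begin{equation}
|\re c|\le\sqrt{q_X(q_X+q_Z)} .
\label{tags}
\end{equation}
This involves only flavour and CP tags (neglecting direct CP violation), and (\ref{state}) violates it whenever $|\re\omega|>|\omega|^2$. Some locality hypothesis is indispensable, because an environment prepared in the state $\ket\omega$ could simply exchange its state with the pair. A common quantum bath such as that of \cite{ms} need not be local in our sense.

We now include decays. The maps $\Lambda_{\lambda,t}$ and $\Lambda'_{\lambda,t}$ may depend on proper time in any way, and they no longer preserve the trace. Assume that the environment itself conserves probability. Every survival probability then lies between $e^{-\Gamma_+t}$ and $e^{-\Gamma_-t}$, where $\Gamma_+\ge\Gamma_-$ are the eigenvalues of the decay matrix. This covers the random Hamiltonians of \cite{bms} and the completely positive versions~\cite{bf} of \cite{ehns}. Decays at times $t_1,t_2$ sample the state $\rho(t_1,t_2)=R/\tr R$, where
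\[
R=\int d\mu(\lambda)\,(\Lambda_{\lambda,t_1}\otimes\Lambda'_{\lambda,t_2})\big(\ket S\bra S\big).
\]

Put $\Delta\Gamma=\Gamma_+-\Gamma_-$. If $\Delta\Gamma=0$, then $\rho(t_1,t_2)\in{\cal L}$ at all times. In general,
\begin{equation}
2|\re c|+V\le1+(1+\sqrt2)\big(e^{\Delta\Gamma(t_1+t_2)}-1\big).
\label{width}
\end{equation}
To see this, note that $\hat\Lambda=e^{\Gamma_-t}\Lambda_{\lambda,t}$ does not increase the trace. Adding the completely positive map $\tau\mapsto\frac12\tr(\tau-\hat\Lambda\tau)\,1$ makes it trace preserving. Doing so on both sides shows that $p\rho+(1-p)\sigma\in{\cal L}$ for some state $\sigma$, with
\[
p=e^{\Gamma_-(t_1+t_2)}\,\tr R\ge e^{-\Delta\Gamma(t_1+t_2)} .
\]
Applying (\ref{W}) gives $p\,\tr W\rho\le1+\sqrt2(1-p)$, and (\ref{width}) follows.

For kaons, Result 1 is accordingly a statement about the state at production, $t_1,t_2\to0$, where (\ref{state}) is also defined. The restriction cannot be dropped. An effective Hamiltonian $\frac12\delta X$ turns $c\simeq\omega$ into $c\simeq\omega\cos\delta t$ at equal times, and for complex $\delta$ this mixes the real and imaginary parts.

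We turn to the measurement of $c$. Let the production state $\rho(\vec n)$ be neutral, and let the later evolution be conventional, as in the fits of \cite{kloe}. Denote a decay channel and time by $x=(f,t)$. Let $A_S$ and $A_T$ be the amplitudes for $\ket S$ and $\ket T$ to give $x_1$ along $\vec n$ and $x_2$ along $-\vec n$. Up to the angular distribution, the rate is
\begin{equation}
I(\vec n;x_1,x_2)=(1-w)|A_S|^2+w|A_T|^2+2\,\re\big[c\,A_TA_S^*\big].
\label{rate}
\end{equation}
Call an observable \emph{direction-blind} if the weight it gives an event, efficiency included, does not depend on which of the two decays occurred along $\vec n$. Distributions in $|t_1-t_2|$ are of this kind, for symmetric acceptance. So are those classified by the first and the second decay.

\begin{result}
(i) The function $c(\vec n)$ is odd and $w(\vec n)$ is even.\\
(ii) Direction-blind observables do not depend on $c$. They coincide with those of the mixture $(1-w)\ket S\bra S+w\ket T\bra T$, which lies in ${\cal L}$.\\
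(iii) Suppose that the beams are unpolarised and that $\rho(\vec n)$ is determined, covariantly under rotations, by $\vec n$ and the spin state of the resonance. Then $c(\vec n)=0$ for all $\vec n$.
\end{result}

\noindent\emph{Proof.} (i) Replacing $\vec n$ by $-\vec n$ describes the same pair with its labels exchanged. The exchange reverses the sign of $\ket S$ and fixes $\ket T$.

(ii) Under $x_1\leftrightarrow x_2$ the amplitude $A_S$ is odd and $A_T$ is even, while a direction-blind weight is even. The last term of (\ref{rate}) therefore sums to zero at each $\vec n$.

(iii) For beams along $\vec z$ the spin density matrix is $\frac12(\delta_{ij}-z_iz_j)$. A rotation by $\pi$ about an axis orthogonal to $\vec z$ and $\vec n$ preserves this matrix and reverses $\vec n$ (a similar half-turn is used in \cite{dg}). Thus $c(-\vec n)=c(\vec n)$, and (i) forces $c=0$. $\Box$

\medskip
A linear term survives in the literature because the first label in (\ref{state}) is given to the meson that decays first. This is explicit in \cite{abn}, and implicit when the linear term is fitted to a distribution in $|t_1-t_2|$. No initial state with conventional evolution has this effect. Indeed, the direction-summed rate of any such state is real-analytic in $(t_1,t_2)$ and symmetric under $x_1\leftrightarrow x_2$. If it is proportional to $|A_S+\omega A_T|^2$ for $t_1<t_2$, analyticity extends the equality to all times. Symmetry then forces $\re[\omega A_TA_S^*]\equiv0$. The published linear fits therefore test a modified rule for time-ordered decays, and they do not measure the coefficient in (\ref{state}).

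The same data do measure $w$. The mixture in Result 2(ii) is the singlet with its interference term in the flavour basis multiplied by $1-2w$. This is exactly the decoherence model of \cite{bgh}, with
\begin{equation}
\zeta_{0\bar0}=2\,\overline w .
\label{zeta}
\end{equation}
The bar denotes the average over accepted directions, and we take the acceptance to factorise in angle and time. KLOE-2 finds $\zeta_{0\bar0}=(-0.05\pm0.80\pm0.37)\times10^{-6}$~\cite{kloe}. Adding the errors in quadrature and allowing $1.64$ standard deviations gives $\overline w<7\times10^{-7}$. Positivity of $\rho$ implies $|c|^2\le w$. For a neutral state in ${\cal L}$, (\ref{main}) implies the much stronger $|\re c|\le w$. At 90\% C.L. we obtain
\begin{align}
\big(\,\overline{|c|^2}\,\big)^{1/2}&<8.4\times10^{-4}&&\text{for any neutral production state,}\label{general}\\
\overline{|\re c|}&<7\times10^{-7}&&\text{if that state arises by local decoherence.}\label{local}
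\end{align}
The first line confirms the accepted magnitude $|\omega|\lesssim10^{-3}$ without using the linear term. The second lies three orders of magnitude lower, and it holds whatever the strength or angular dependence of the coupling to the foam. A neutral production state with $\overline{|\re c|}$ between the two limits would exclude all local decoherence models at once.

Such a signal can be sought in the $\pi^+\pi^-,\pi^+\pi^-$ channel. By (\ref{rate}),
\begin{equation}
I(\vec n;t_1,t_2)-I(\vec n;t_2,t_1)=4\,\re\big[c(\vec n)\,A_TA_S^*\big].
\label{fb}
\end{equation}
This forward-backward difference keeps the enhancement by $1/|\eta_{+-}|$ found in \cite{bmp}. KLOE has already sorted these events by direction and sidereal time~\cite{kloe14}, in a search for the Hamiltonian effects of \cite{kostelecky}.

Finally, a \emph{coherent} C-even amplitude, from two-photon annihilation, is not a form of decoherence and can contribute to $c$. Its pattern is fixed in the laboratory. By Result 2(iii), a contribution from the resonance itself requires a preferred direction. If that direction is fixed in the sky and not along the Earth's axis, the resulting sidereal variation separates the two. The energy scan of \cite{bmp} also remains available.

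\section{Model-Independent Signatures of the $\omega$-effect in B-Factories}

Results 1 and 2 apply to $\Upsilon(4S)\to B^0\overline B{}^0$ without change. Consider first the equal-sign dilepton asymmetry $A_{sl}$. For CPT-invariant mixing, in standard notation,
\[
\ket0\to g_+\ket0+\frac qp\,g_-\ket1,\qquad \ket1\to\frac pq\,g_-\ket0+g_+\ket1 .
\]
Put $G_\pm=g_+(t_1)g_-(t_2)\pm g_-(t_1)g_+(t_2)$. Up to a common factor, $(A_S,A_T)$ equals $(p/q)(G_-,G_+)$ for $\ell^+\ell^+$ and $(q/p)(-G_-,G_+)$ for $\ell^-\ell^-$. The direction-blind rates are therefore
\[
I(\ell^\pm,\ell^\pm)\propto|p/q|^{\pm2}\big[(1-\overline w)|G_-|^2+\overline w\,|G_+|^2\big],
\]
and so
\begin{equation}
A_{sl}(\Delta t)=\frac{|p|^4-|q|^4}{|p|^4+|q|^4}\qquad\text{for every }\omega\text{ and }\Delta t .
\end{equation}
The peak described in \cite{source,abn} is absent from direction-blind data, and the limit $|\re\omega|\lesssim10^{-2}$ derived from $A_{sl}$ does not constrain the state (\ref{state}). The same holds for the linear determination of $\im\omega$ in \cite{bbmn}. A real detector may retain some sensitivity to direction through its acceptance or its time reconstruction, but those analyses do not model it.

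A valid limit follows from (\ref{zeta}) and the Belle measurement $\zeta_{0\bar0}=0.029\pm0.057$~\cite{belle}. Treated as above, it gives $\overline w\lesssim0.06$. The analogues of (\ref{general}) and (\ref{local}) are then about $0.25$ and $0.06$.

B mesons nevertheless have an advantage of principle, since their widths are almost equal. In the approximation $\Delta\Gamma=0$, which we now adopt, (\ref{main}) and (\ref{tags}) hold at all decay times. They test against decoherence acting during the entire flight, about which nothing need be known. Double CP tags are rare, however, so we give a version that uses flavour tags alone.

Choose a hemisphere, call the meson emitted into it meson 1, and put $\theta_i=\Delta m\,t_i$. Let $C(\theta_1,\theta_2)=-\langle Z\otimes Z\rangle$ be the asymmetry between opposite-flavour and same-flavour events. Let $a_0$ be the flavour asymmetry of meson 1 at $\theta_1=0$. Define
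\begin{equation}
{\cal B}=C(0,\tfrac\pi4)-C(0,\tfrac{3\pi}4)+C(\tfrac\pi2,\tfrac\pi4)+C(\tfrac\pi2,\tfrac{3\pi}4)+2(\sqrt2-1)\,|a_0| .
\end{equation}
This is a tilted CHSH expression of the kind introduced in \cite{amp}. The limited reach of maximally entangled states in such expressions was pointed out in \cite{lvb}.

\begin{result}
For $\Delta\Gamma=0$, every local decoherence model satisfies ${\cal B}\le2\sqrt2$. The state (\ref{state}), evolving conventionally with $|q/p|=1$, gives
\begin{equation}
{\cal B}=2\sqrt2\left[1+\frac{(2-\sqrt2)\,|\re\omega|-|\omega|^2}{1+|\omega|^2}\right],
\label{violation}
\end{equation}
which exceeds the bound at first order in $\re\omega$.
\end{result}

\noindent\emph{Proof.} Include $\vec n$ in $\lambda$. Survival probabilities do not depend on $\lambda$, and ${\cal B}$ is convex under mixing, so we may fix $\lambda$. After removing the factors $e^{-\Gamma t}$, let $A_0,A_1$ be the operators $\Lambda_t^*(Z)$ at the two times of meson 1. Let $B_0,B_1$ be the operators $-\Lambda'^*_t(Z)$ at the two times of meson 2. All four are Hermitian with norm at most one, and
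\begin{gather*}
{\cal B}=\bra SQ\ket S+(\sqrt2-1)\,|\tr A_0|,\\
Q=A_0\otimes(B_0-B_1)+A_1\otimes(B_0+B_1).
\end{gather*}
This is convex in each operator separately. Its maximum is thus attained when each is an extreme point, namely $\pm1$ or a Pauli matrix along some axis. In that case $Q^2=4+[A_0,A_1]\otimes[B_0,B_1]$~\cite{landau}. If $A_0$ is a Pauli matrix, then $\tr A_0=0$ and $Q^2\le8$. If $A_0=\pm1$, then $Q^2=4$ and ${\cal B}\le2+2(\sqrt2-1)$. Either way ${\cal B}\le2\sqrt2$.

Under conventional evolution $Z$ becomes $Z\cos\theta\pm Y\sin\theta$, with the same sign for both mesons. In a neutral state the mixed $Y$, $Z$ correlations vanish, $\langle Z\otimes Z\rangle=-1$, and $\langle Y\otimes Y\rangle=2w-1$. Hence
\[
C=\cos\theta_1\cos\theta_2+(1-2w)\sin\theta_1\sin\theta_2,\qquad a_0=2\,\re c .
\]
This gives ${\cal B}=2\sqrt2\,[1-w+(2-\sqrt2)|\re c|]$, and (\ref{values}) yields (\ref{violation}). $\Box$

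\medskip
If $\omega$ varies over the hemisphere, $c$ and $w$ in the last expression are replaced by their averages. Mistags, wrong-sign decays and finite time bins merely replace $A_i$ and $B_j$ by other Hermitian operators of norm at most one. They can hide a violation but cannot create one, provided that they act on each meson separately and that the efficiency is independent of the meson's state and of $\lambda$.

The test assumes quantum mechanics and the exponential decay law, and it makes no statement about hidden variables. It requires the B direction and the two decay times separately, whereas \cite{belle} measured only their difference. We have not assessed its experimental reach.

\section{Conclusions}

We have determined exactly when the $\omega$-state can be distinguished from local decoherence. The distance (\ref{dist}) replaces the earlier model-by-model comparisons. For small $\omega$, a non-zero real part separates the state from every local model and every incoherent C-even background, while a purely imaginary $\omega$ does not. For kaons, local decoherence at production that creates no like-strangeness pairs contributes less than $7\times10^{-7}$ to the real part. This limit depends on locality and does not apply to the imaginary part. Without locality the limit is (\ref{general}).

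The signature is odd in the flight direction, so direction-blind data cannot reveal it, and with unpolarised beams it can come from the resonance only if rotational invariance is broken. A violation of our inequalities would show that the pair was not a conventional singlet acted on locally, although it would not by itself identify gravity as the cause. The forward-backward difference (\ref{fb}) can be extracted from kaon data already recorded.

\end{document}
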